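\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ag}{{\mathfrak a}}
\newcommand{\cg}{{\mathfrak c}}
\renewcommand{\gg}{{\mathfrak g}}
\newcommand{\hg}{{\mathfrak h}}
\renewcommand{\lg}{{\mathfrak l}}
\newcommand{\qg}{{\mathfrak q}}
\newcommand{\vg}{{\mathfrak v}}

\title[A short proof of Heisenberg rigidity]
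{A short proof of the $C^*$-rigidity of the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip4pt

\begin{abstract}
We give a short proof of the theorem of I.~Belti\c t\u a and D.~Belti\c t\u a that a connected, simply connected Lie group with the same $C^*$-algebra as a Heisenberg group is isomorphic to that group.
The proof tests the unitary dual against three kinds of quotient groups and makes no use of the orbit method.
It also yields rigidity among all locally compact groups.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A locally compact group $H$ is \emph{$C^*$-rigid} in a given class of groups if every member of the class whose full group $C^*$-algebra is $*$-isomorphic to $C^*(H)$ is itself isomorphic to~$H$.
This property can fail even for simply connected solvable Lie groups~\cite{Ros76}.
For the Heisenberg group $H_n$ of dimension $2n+1$, I.~Belti\c t\u a and D.~Belti\c t\u a established it first in the class of exponential Lie groups~\cite{BB21} and then in the following form \cite[Thm.~1.2]{BB25a}.

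\begin{theorem}\label{main}
If $n\ge1$ and $G$ is a connected, simply connected Lie group with $C^*(G)\simeq C^*(H_n)$, then $G\simeq H_n$.
\end{theorem}

The proof in \cite{BB25a} shows in turn that $G$ is solvable, that it is nilpotent, and that it is~$H_n$.
The first step uses the structure theory of Lie groups with $T_1$ primitive ideal space.
The second uses Puk\'anszky's correspondence, the criteria for a solvable Lie group to be liminary, and a characterization of nilpotency by coadjoint orbits.
The third uses~\cite{BB21}, which rests on the Kirillov homeomorphism.
The same authors later showed that a homeomorphism $\widehat G\simeq\widehat{H_n}$ is already enough~\cite{BB25b}, by combining these methods with further results on induced representations.

We keep the three steps, but settle each of them by looking at one quotient of~$G$:
$$
C^*(G)\simeq C^*(H_n)
\overset{\text{Step 1}}{\implies} G\text{ solvable}
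\overset{\text{Step 2}}{\implies} G\text{ nilpotent}
\overset{\text{Step 3}}{\implies} G\simeq H_n .
$$
The hypothesis gives $\widehat G=\RR^{2n}\sqcup\RR^\times$, where $\RR^{2n}$ is the set of characters, and the dual of any quotient of $G$ is a closed subset of this space.
In Step~1, a semisimple quotient would give a continuous injection $\RR^{2n}\to\RR^\times$.
In Step~2, a non-nilpotent $G$ would map onto a group of affine transformations of $\RR$ or $\CC$, and such a group has too few characters.
In Step~3, $G$ maps onto some Heisenberg group, whose dual has to fill~$\widehat G$.
Apart from textbook facts, the only input is the topology of $\widehat{H_n}$.
We do use that a $*$-isomorphism matches characters with characters, so we do not recover the theorem of~\cite{BB25b}.

Some of the ideas have precedents.
The absence of circles in $\RR^\times$ is exploited, for the tori in Puk\'anszky's correspondence, in \cite[Sect.~4]{BB25a}.
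Reading information from the limit set of a family of induced representations, as the inducing character shrinks to the trivial one, is a technique of~\cite{BB25b}.
Reduction to low-dimensional quotients is classical in the theory of solvable groups, see \cite[Ch.~V]{AM66}, and we claim no novelty for the two algebraic lemmas below.

A few more lines remove the assumptions on $G$ altogether.
We are not aware of an earlier proof of this extension.

\begin{theorem}\label{lc}
If $n\ge1$ and $G$ is any locally compact group with $C^*(G)\simeq C^*(H_n)$, then $G\simeq H_n$ as topological groups.
\end{theorem}

Section~\ref{quotients} produces the quotients, and Section~\ref{proofMain} proves Theorem~\ref{main}.
Section~\ref{complements}, which is not needed for that theorem, contains the proof of Theorem~\ref{lc} and a short proof of the characterization of nilpotency in \cite[Thm.~1.1]{BB25a}.

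We abbreviate `connected and simply connected' to `1-connected'.
Lie algebras are real and finite-dimensional, and $\gg,\qg,\hg_n$ are those of $G,Q,H_n$.
Representations are unitary and strongly continuous, and a character is a one-dimensional representation.

\section{Small quotients of solvable Lie groups}\label{quotients}

If $G$ is a 1-connected Lie group and $Q$ is a connected one, a surjective homomorphism $\gg\to\qg$ integrates to a quotient homomorphism $G\to Q$.
In both lemmas of this section it therefore suffices to work with Lie algebras.

\begin{lemma}\label{heisquot}
Every non-abelian 1-connected nilpotent Lie group $G$ has a quotient isomorphic to $H_m$ for some $m\ge1$.
\end{lemma}

\begin{proof}
Let $\qg$ be a non-abelian quotient of $\gg$ of least dimension.
It is nilpotent, so its centre is nonzero.
For every line $\cg$ in the centre, $\qg/\cg$ is abelian, hence $\cg=[\qg,\qg]$.
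The centre is thus the single line $[\qg,\qg]$, and the bracket induces a symplectic form on $\qg/[\qg,\qg]$.
Lifting a symplectic basis gives $\qg\simeq\hg_m$.
\end{proof}

Let $\KK\in\{\RR,\CC\}$, let $\lg\ne\{0\}$ be a real subspace of $\KK$, and put $L:=\exp\lg$.
Then $L$ is a closed subgroup of $\KK^\times$.
It is $\TT$ if $\lg=\ie\RR$, it is $\CC^\times\simeq\RR\times\TT$ if $\lg=\CC$, and otherwise $x\mapsto\log|x|$ is an isomorphism $L\to\RR$.
By an \emph{affine group} we mean a group
$$
Q=\KK\rtimes L,\qquad (b,a)(b',a')=(b+ab',aa').
$$
Its Lie algebra is $\KK\rtimes\lg$, where $\lg$ acts on $\KK$ by multiplication.

\begin{lemma}\label{affquot}
Every 1-connected solvable Lie group $G$ that is not nilpotent has a quotient isomorphic to an affine group.
\end{lemma}

\begin{proof}
Let $\qg$ be a non-nilpotent quotient of $\gg$ of least dimension, and let $\vg$ be a minimal nonzero ideal of $\qg$.
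Then $\vg$ is abelian and $\qg/\vg$ is nilpotent.
By Lie's theorem, the irreducible real $\qg$-module $\vg$ can be identified with $\KK\in\{\RR,\CC\}$ so that
$$
[x,v]=\lambda(x)v\qquad(x\in\qg,\ v\in\vg),
$$
where $\lambda\colon\qg\to\KK$ is $\RR$-linear and vanishes on $[\qg,\qg]+\vg$.
If $\lambda=0$, then $\vg$ is central and $\qg$ is nilpotent.
So there is $x_0\in\qg$ with $\lambda(x_0)\ne0$.

The derivation $\ad x_0$ is invertible on $\vg$ and nilpotent on $\qg/\vg$.
Hence its generalized kernel $\ag$, which is a subalgebra by the Leibniz rule, is a complement to~$\vg$.
The subspace $\ag_0:=\ag\cap\Ker\lambda$ commutes with $\vg$ and contains $[\ag,\ag]$, so it is an ideal of~$\qg$.
The quotient $\qg/\ag_0$ is not nilpotent, since it contains a copy of $\vg$ on which $\ad x_0$ is invertible.
By minimality $\ag_0=\{0\}$.
Thus $\ag$ is abelian, $\lambda$ maps it bijectively onto a nonzero real subspace $\lg\subseteq\KK$, and $\qg\simeq\KK\rtimes\lg$.
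\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofMain}

\subsection{Unitary duals}
For a locally compact group $G$, the unitary dual $\widehat G$ is topologized as the spectrum of $C^*(G)$.
We write
$$
X(G):=\Hom(G,\TT)\subseteq\widehat G,\qquad Y(G):=\widehat G\setminus X(G),
$$
and use the following standard facts; see \cite[3.2.1, 13.6.6, 18.1.5]{Di77}.
\begin{enumerate}[(F1)]
\item If $N$ is a closed normal subgroup, then $\widehat{G/N}$ is identified homeomorphically with the closed set of those $\pi\in\widehat G$ that are trivial on $N$.
\item (Gelfand--Raikov.) Irreducible representations separate the points of $G$.
\item An element $\pi\in\widehat G$ lies in the closure of $A\subseteq\widehat G$ if and only if some diagonal coefficient $\langle\pi(\cdot)f,f\rangle$, $f\ne0$, is a limit of diagonal coefficients of members of~$A$, uniformly on compact sets.
\end{enumerate}
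By (F3), $X(G)$ carries the topology of uniform convergence on compact sets, and the map $X(G)\to\widehat G$, $\chi\mapsto\chi\otimes\pi$, is continuous for every $\pi\in\widehat G$.

For $G=H_n$ the dual has the following classical description (see \cite{LT11}; it is recalled in \cite[Sect.~4]{BB25a}).
There are homeomorphisms
\begin{equation}\label{H1}
X(G)\simeq\RR^{2n},\qquad Y(G)\simeq\RR^\times,
\end{equation}
such that the closure in $\widehat G$ of any set $A\subseteq Y(G)\simeq\RR^\times$ satisfies
\begin{equation}\label{H2}
\overline A\cap X(G)=
\begin{cases}
X(G)&\text{if $A$ accumulates at $0\in\RR$},\\
\emptyset&\text{otherwise}.
\end{cases}
\end{equation}

\emph{For the rest of this section, $G$ is a locally compact group with $C^*(G)\simeq C^*(H_n)$.}
The isomorphism induces a homeomorphism $\widehat G\simeq\widehat{H_n}$ that preserves the dimensions of representations.
Hence \eqref{H1} and \eqref{H2} hold for~$G$.

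\subsection{Rigidity among solvable Lie groups}

\begin{lemma}\label{noaff}
No affine group is a quotient of $G$.
\end{lemma}

\begin{proof}
Let $Q=\KK\rtimes L$ be an affine group.
For $t\in\RR$, define a representation of $Q$ on the infinite-dimensional space $L^2(L)$, taken with respect to Haar measure, by
$$
(\pi_t(b,a)f)(x):=\ee^{\ie t\Re(b/x)}f(x/a).
$$
For $t\ne0$, the functions $x\mapsto\ee^{\ie t\Re(b/x)}$, $b\in\KK$, span a weak$^*$ dense subspace of $L^\infty(L)$, because a finite complex measure on $\KK$ is determined by its Fourier transform.
An operator commuting with $\pi_t$ therefore commutes with $L^\infty(L)$, so it is a multiplication operator.
It also commutes with translations, so it is a scalar.
Thus $\pi_t\in Y(Q)$ for $t\ne0$.

For $r>0$, let $f_r$ be the indicator function of the compact set $\{x\in L:\ee^{-r}\le|x|\le\ee^r\}$, normalized in $L^2(L)$.
Uniformly on compact subsets of $Q$,
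$$
\langle\pi_t(b,a)f_r,f_r\rangle
\xrightarrow[t\to0]{}
\langle\pi_0(b,a)f_r,f_r\rangle
=\max\Bigl\{0,\,1-\frac{\bigl|\log|a|\bigr|}{2r}\Bigr\}
\xrightarrow[r\to\infty]{}1.
$$
By (F3), the trivial character lies in the closure of $Y(Q)$.

If $Q$ were a quotient of $G$, then \eqref{H2} and (F1) would give $X(G)\subseteq\overline{Y(Q)}\subseteq\widehat Q$, so that $X(Q)=X(G)\simeq\RR^{2n}$.
But $[Q,Q]=\KK$, since the commutator of $(0,a)$ and $(b,1)$ is $((a-1)b,1)$.
Hence $X(Q)=\widehat L$ is one of $\ZZ$, $\RR\times\ZZ$ and $\RR$, none of which is homeomorphic to $\RR^{2n}$.
\end{proof}

\begin{lemma}\label{fill}
If $N$ is a closed normal subgroup of $G$ with $G/N\simeq H_m$ for some $m\ge1$, then $N$ is trivial and $m=n$.
\end{lemma}

\begin{proof}
By (F1), $Y(G/N)$ is a closed subspace of $Y(G)\simeq\RR^\times$, and it is itself homeomorphic to $\RR^\times$.
Each of its two components is homeomorphic to $\RR$, hence is an open interval in $\RR^\times$.
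Being also closed in $\RR^\times$, it is one of the two half-lines.
Thus $Y(G/N)=Y(G)$.

This set is dense in $\widehat G$ by \eqref{H2}, and $\widehat{G/N}$ is closed, so $\widehat{G/N}=\widehat G$.
By (F2), $N$ is trivial.
Finally $\RR^{2m}\simeq X(G)\simeq\RR^{2n}$, so $m=n$ by invariance of dimension.
\end{proof}

\begin{proposition}\label{solvcase}
If $G$ is a 1-connected solvable Lie group, then $G\simeq H_n$.
\end{proposition}

\begin{proof}
By Lemmas \ref{affquot} and \ref{noaff}, $G$ is nilpotent.
It is not abelian, since $Y(G)\ne\emptyset$.
Now apply Lemmas \ref{heisquot} and \ref{fill}.
\end{proof}

\subsection{Removing the solvability assumption}

\begin{lemma}\label{twist}
If $N\ne G$ is a closed normal subgroup of $G$, then $G/N$ has a nontrivial character.
\end{lemma}

\begin{proof}
Suppose it has none.
By (F2), $G/N$ has a nontrivial irreducible representation~$\pi$, and then $\pi\in Y(G)$.
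Consider the continuous map
$$
X(G)\to Y(G),\qquad\chi\mapsto\chi\otimes\pi .
$$
In the representation $\chi\otimes\pi$, the subgroup $N$ acts by the scalars $\chi|_N$.
So if $\chi\otimes\pi\simeq\chi'\otimes\pi$, then $\chi^{-1}\chi'$ is a character of $G/N$, whence $\chi=\chi'$.
By \eqref{H1} we obtain a continuous injection $\RR^{2n}\to\RR^\times$.
This is impossible, because $\RR^{2n}$ contains a circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R$ be the radical of $G$.
The group $G/R$ is connected and semisimple, so it has no nontrivial character.
Lemma~\ref{twist} gives $G=R$, and Proposition~\ref{solvcase} applies.
\end{proof}

\section{Two further applications}\label{complements}

\subsection{Rigidity among locally compact groups}

\begin{proof}[Proof of Theorem~\ref{lc}]
By Theorem~\ref{main}, it suffices to show that $G$ is a 1-connected Lie group.

\emph{$G$ is connected.}
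The abelian group $X(G)$ is homeomorphic to $\RR^{2n}$.
A locally Euclidean group is a Lie group \cite{MZ55}, so $X(G)$ is a vector group.
By Pontryagin duality, $G/\overline{[G,G]}$ is a vector group too, hence connected.
Let $\chi$ be a character of $G$ that is trivial on the identity component~$G_0$.
Then $G/\Ker\chi$ is a quotient both of $G/\overline{[G,G]}$ and of the totally disconnected locally compact group $G/G_0$.
It is therefore connected and totally disconnected, so $\chi=1$.
Lemma~\ref{twist} gives $G=G_0$.

\emph{$G$ is a Lie group with no nontrivial compact normal subgroup.}
Let $K$ be a compact normal subgroup.
If $\pi\in\widehat G\setminus\widehat{G/K}$, then the $G$-invariant subspace of $K$-fixed vectors is zero, so all coefficients of $\pi$ have integral zero over~$K$.
By (F3), the set $\widehat G\setminus\widehat{G/K}$ is closed, and by (F1) so is $\widehat{G/K}$.
Now $\widehat G$ is connected, since by \eqref{H2} it is the union of the closures of two half-lines and these closures meet.
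Hence $\widehat{G/K}=\widehat G$, and $K$ is trivial by (F2).
By the Gleason--Yamabe theorem \cite[4.6]{MZ55}, every connected locally compact group has a compact normal subgroup with Lie quotient.
So $G$ is a Lie group.

\emph{$G$ is simply connected.}
Write $G=\widetilde G/\Gamma$, where $\widetilde G$ is the universal covering group and $\Gamma$ is a discrete central subgroup.
Lemma~\ref{twist}, applied to the radical, shows that $G$ is solvable.
Affine groups have trivial centre, so any homomorphism of $\widetilde G$ onto one of them factors through~$G$.
By Lemmas \ref{affquot} and \ref{noaff}, $\widetilde G$ is therefore nilpotent, and its centre is a vector group.
If $V$ is the linear span of $\Gamma$ in this centre, then $V/\Gamma$ is a compact normal subgroup of~$G$.
Thus $V=\Gamma$, which forces $\Gamma$ to be trivial.
\end{proof}

\subsection{Nilpotency and coadjoint orbits}
Lemma~\ref{affquot} also reduces \cite[Thm.~1.1]{BB25a} to the computation of a single orbit.

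\begin{proposition}\label{orbits}
For a 1-connected solvable Lie group $G$, nilpotency is equivalent to every coadjoint orbit being simply connected and closed in $\gg^*$.
\end{proposition}

\begin{proof}
In the nilpotent case the orbits are closed and diffeomorphic to vector spaces \cite[Thm.~3.1.4]{CG90}.
Otherwise $G$ maps onto an affine group $Q=\KK\rtimes L$, and the resulting linear embedding $\qg^*\to\gg^*$ carries $Q$-orbits onto $G$-orbits.
Identify $\qg^*$ with $\KK\times\lg^*$ through the pairing $\langle(c,\eta),(v,s)\rangle=\Re(cv)+\eta(s)$.
We have
$$
\Ad_Q(b,a)(v,s)=(av-sb,s),
$$
and every element of $\lg^*$ has the form $s\mapsto-\Re(sb)$ with $b\in\KK$.
So the coadjoint orbit of $(1,0)$ is $L\times\lg^*$.
If $L=\TT$, this orbit is not simply connected.
In the remaining cases $L$ accumulates at $0\in\KK$, so the orbit is not closed.
\end{proof}

\begin{thebibliography}{BB25b}

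\bibitem[AM66]{AM66}
L.~Auslander, C.~C.~Moore,
\emph{Unitary representations of solvable Lie groups}.
Mem. Amer. Math. Soc. \textbf{62} (1966).

\bibitem[BB21]{BB21}
I.~Belti\c t\u a, D.~Belti\c t\u a,
\emph{On the isomorphism problem for $C^*$-algebras of nilpotent Lie groups}.
J. Topol. Anal. \textbf{13} (2021); arXiv:1804.05562.

\bibitem[BB25a]{BB25a}
I.~Belti\c t\u a, D.~Belti\c t\u a,
\emph{$C^*$-rigidity of the Heisenberg group}.
Publ. Res. Inst. Math. Sci. \textbf{61} (2025), no.~3, 487--502; arXiv:2407.09937.

\bibitem[BB25b]{BB25b}
I.~Belti\c t\u a, D.~Belti\c t\u a,
\emph{Strong $C^*$-rigidity of the Heisenberg groups}
(also titled \emph{Dual rigidity of the Heisenberg groups}).
Preprint, 2025, arXiv:2508.08904.

\bibitem[CG90]{CG90}
L.~J.~Corwin, F.~P.~Greenleaf,
\emph{Representations of nilpotent Lie groups and their applications. Part~I}.
Cambridge University Press, Cambridge, 1990.

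\bibitem[Di77]{Di77}
J.~Dixmier,
\emph{$C^*$-algebras}.
North-Holland, Amsterdam, 1977.

\bibitem[LT11]{LT11}
J.~Ludwig, L.~Turowska,
\emph{The $C^*$-algebras of the Heisenberg group and of thread-like Lie groups}.
Math. Z. \textbf{268} (2011), 897--930; arXiv:0904.3400.

\bibitem[MZ55]{MZ55}
D.~Montgomery, L.~Zippin,
\emph{Topological transformation groups}.
Interscience, New York, 1955.

\bibitem[Ros76]{Ros76}
J.~Rosenberg,
\emph{The $C^*$-algebras of some real and $p$-adic solvable groups}.
Pacific J. Math. \textbf{65} (1976), no.~1, 175--192.

\end{thebibliography}

\end{document}
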